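\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fqs}{{\mathbb F_{q^2}}}
\newcommand{\PGU}{{\rm PGU}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PGL}{{\rm PGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On two families of maximal curves not covered by the Hermitian curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Giulietti, Montanucci, and Zini proved that the generalized GK curves $\cC_{2^n}$, with $n\geq5$ odd, and the curves $\cX_\ell: Y^{\ell^2-\ell+1}=X^{\ell^2}-X$, with $\ell>3$, are not Galois covered by the corresponding Hermitian curve. Their proofs are case analyses based on the classification of the maximal subgroups of $\PSU(3,q)$. We derive both theorems from one elementary lemma on ramification indices, proved by unique factorization of polynomials. The Galois group plays no role, so the argument excludes all coverings.

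\section{Introduction}

Let $q$ be a power of a prime $p$. Curves are taken to be projective, non-singular, and absolutely irreducible, and an affine equation stands for its non-singular model. A curve of genus $g$ over $\fqs$ is $\fqs$-maximal when it has $q^2+1+2gq$ rational points, the most allowed by the Hasse-Weil bound. The basic example is the Hermitian curve
$$ \cH_q:\quad Y^{q+1}=X^qT+XT^q. $$
By a covering $\cH_q\to\cY$ we mean a non-constant morphism defined over $\fqs$. A curve covered by $\cH_q$ is again maximal, and one would like to know which maximal curves arise in this way.

For a prime power $\ell$, consider the $\F_{\ell^6}$-maximal curve
$$ \cX_\ell:\quad y^{\ell^2-\ell+1}=x^{\ell^2}-x. $$
Garcia and Stichtenoth \cite{GS} showed that there is no Galois covering $\cH_{27}\to\cX_3$. Giulietti and Korchm\'aros \cite{GK} then found maximal curves admitting no covering at all by the Hermitian curve. Their curves are the case $n=3$, $\ell>2$ of the $\F_{\ell^{2n}}$-maximal curves
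$$ \cC_{\ell^n}:\quad x^\ell+x=y^{\ell+1},\qquad y^{\ell^2}-y=z^{\frac{\ell^n+1}{\ell+1}}\qquad(n\geq3\text{ odd}) $$
of Garcia, G\"uneri, and Stichtenoth \cite{GGS}. Duursma and Mak \cite{DM} ruled out Galois coverings $\cH_{\ell^n}\to\cC_{\ell^n}$ for $\ell\geq3$. The two main theorems of Giulietti, Montanucci, and Zini \cite[Thms. 1.1, 1.2]{GMZ} are the Galois cases of the following statements.

\begin{theorem}\label{result1}
For odd $n\geq5$, there is no covering $\cH_{2^n}\to\cC_{2^n}$. In particular, $\cC_{2^n}$ is not a quotient of the Hermitian curve over $\F_{2^{2n}}$.
\end{theorem}

\begin{theorem}\label{result2}
For every prime power $\ell>3$, there is no covering $\cH_{\ell^3}\to\cX_\ell$. In particular, $\cX_\ell$ is not a quotient of the Hermitian curve over $\F_{\ell^6}$.
\end{theorem}

The proofs in \cite{GMZ} start from the restrictions on the Galois group found in \cite{DM}. They then use the subgroup classifications for $\PSU(3,q)$ and $\PGL(2,q)$, the automorphism groups of $\cC_{2^n}$ and $\cX_\ell$, and the classification of finite near-fields. Here all of this is replaced by Lemma \ref{key}: for a covering of degree at most $q/2$, a pole number $q/r$ or $(q+1)/r$ at a rational point forces $r$ to divide every ramification index over that point. In Section 3 this leaves no possible degree for a covering of $\cC_{2^n}$. In Section 4 it shows that a covering of $\cX_\ell$ is given by two polynomials of degrees $\ell$ and $\ell+1$, and one differentiation excludes these.

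The closest earlier work is by Ma and Wang. In \cite[Thm. B]{MW} they exclude all coverings $\cH_{\ell^n}\to\cC_{\ell^n}$ for $\ell\geq3$, through a genus inequality which fails for $\ell=2$. The method of writing pulled-back functions as quotients of forms, so that relations of low degree become polynomial identities, appears in \cite[Sect. 3]{MW}. For another family of curves they also use a geometric progression of functions and compare multiplicities of factors. Lemma \ref{key} uses the same method. What it adds is that the common denominator is at once a product of tangent lines and an exact $r$-th power.

In \cite[Cor. 7.8]{MW2} the same authors show that a separable covering of degree $d$ from $\cH_q$ to a curve of genus at least $2$ is Galois if $3(d-1)\leq q$. Combined with \cite{GMZ}, this also gives Theorems \ref{result1} and \ref{result2} for arbitrary coverings, so our contribution lies in the proof rather than in the statements. No result of \cite{DM,GMZ,MW,MW2} is assumed below.

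\section{Preliminary results}

Points, functions, and forms (homogeneous polynomials in $X,Y,T$) are taken over an algebraic closure $K$ of $\fqs$. We write $\Phi$ for the $q^2$-Frobenius map, and call a point rational if $\Phi$ fixes it.

We recall the standard properties of $\cH_q$; see \cite[Chapts. 10, 12]{HKT}. It is a non-singular plane curve of degree $q+1$, so $2g(\cH_q)-2=(q+1)(q-2)$. It has $q^3+1$ rational points, which are permuted transitively by its group $\PGU(3,q)$ of $\fqs$-automorphisms. If $L_R$ is a linear form defining the tangent line at a point $R\in\cH_q$, then
\begin{equation}\label{tangent}
L_R\ \text{ cuts out the divisor }\ qR+\Phi(R)\ \text{ on }\cH_q.
\end{equation}
Indeed, $L_R=T$ for $R=(1,0,0)$. For $R=(\alpha,\beta,1)$ the tangent is $X=\beta^qY-\alpha^q$, and on this line $Y^{q+1}-X^q-X=(Y-\beta)^q(Y-\beta^{q^2})$. By \eqref{tangent}, distinct points have distinct tangents.

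We also need the classical fact that the plane curves of a given degree cut out a complete linear series on a non-singular plane curve.

\begin{theorem}{\rm (M. Noether; see \cite[Sects. 5.5, 8.1]{Fu})}\label{noether}
Let a form $F$ of degree $d$ cut out the divisor $D$ on a non-singular plane curve. Then every function on the curve with pole divisor at most $D$ equals $G/F$ for some form $G$ of degree $d$.
\end{theorem}

The next lemma gives the usual bounds on the degree of a covering.

\begin{lemma}\label{bounds}
If a curve $\cY$ of genus $g\geq2$ is covered by $\cH_q$, then there is a covering $\cH_q\to\cY$ whose degree $d$ satisfies
$$ \frac{q^3+1}{|\cY(\fqs)|}\leq d\leq\frac{(q+1)(q-2)}{2g-2}. $$
\end{lemma}

\begin{proof}
Any covering factors as a power of the $p$-Frobenius morphism followed by a separable covering \cite[Prop. 3.10.2]{Sti}. The first factor maps $\cH_q$ onto itself, because $\cH_q$ is defined over $\F_p$. Hence there is a separable covering $\cH_q\to\cY$. Counting rational points gives the lower bound for its degree, and the Riemann-Hurwitz formula gives the upper bound.
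\end{proof}

Both theorems rest on the following lemma.

\begin{lemma}\label{key}
Let $f:\cH_q\to\cY$ be a covering of degree $d\leq q/2$, let $P$ be a rational point of $\cY$, and write $f^*P=\sum_R e_RR$. Let $u$ be a function on $\cY$ with pole divisor $sP$, where $rs\in\{q,q+1\}$ for some integer $r$. Then $r$ divides every $e_R$, and hence divides $d$. Moreover,
$$ f^*u=\frac{A}{\prod_R L_R^{\,e_R/r}} $$
for a form $A$ of degree $d/r$ coprime to the denominator.
\end{lemma}

\begin{proof}
The divisor $f^*P$ is invariant under $\Phi$. So by \eqref{tangent} the form
$$ F_0=\prod_R L_R^{\,e_R}, $$
which has degree $d$, cuts out $(q+1)f^*P$. Since $rs\leq q+1$, Theorem \ref{noether} provides forms $F_1,\ldots,F_r$ of degree $d$ with $(f^*u)^i=F_i/F_0$ on $\cH_q$.

Cancel common factors to write $F_1/F_0=A/B$, with $A$ and $B$ coprime forms of degree $b\leq d$. For $0\leq i<r$, the form $BF_{i+1}-AF_i$ vanishes on $\cH_q$ and has degree $b+d\leq q$. As $\cH_q$ is irreducible of degree $q+1$, this form is zero. It follows that $B^rF_r=A^rF_0$ in $K[X,Y,T]$, and therefore $B^r$ divides $F_0$.

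On the other hand, the pole divisor of $f^*u=A/B$ has degree $sd$ and is bounded by the divisor cut out by $B$. Thus $sd\leq(q+1)b$, and
$$ \deg B^r=rb\geq\frac{rsd}{q+1}\geq\frac{qd}{q+1}>d-1. $$
So $F_0$ is a constant multiple of $B^r$. Since the $L_R$ are pairwise non-proportional, both assertions follow by unique factorization, after rescaling $A$ and $B$.
\end{proof}

\section{$\cC_{2^n}$ is not covered by $\cH_{2^n}$, for any odd $n\geq5$}

In this section $n\geq5$ is odd and $q=2^n$. The curve $\cC_{2^n}$ is given by
$$ x^2+x=y^3,\qquad y^4+y=z^{(q+1)/3}. $$
It has genus $g=(3q-4)/2$ \cite[Prop. 2.2]{GGS}, so $2g-2=3(q-2)$. Being maximal, it has $4q^2-4q+1$ rational points.

\begin{proof}[Proof of Theorem \ref{result1}]
Let $P$ be a pole of $z$. The equations show that $z$ has degree at most $8$, and that $(q+1)v_P(z)=12v_P(y)=8v_P(x)$. As $q+1$ is odd, $8$ divides $v_P(z)$, so the pole divisor of $z$ is $8P$. The point $P$ is rational, since it is the only pole of $z$.

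Suppose that $\cH_q$ covers $\cC_{2^n}$. By Lemma \ref{bounds}, and because $q>8$, there is a covering whose degree $d$ satisfies
$$ 2\cdot\frac q8<\frac{q^3+1}{4q^2-4q+1}\leq d\leq\frac{q+1}{3}<3\cdot\frac q8. $$
But Lemma \ref{key}, applied with $u=z$, $s=8$, and $r=q/8$, shows that $d$ is a multiple of $q/8$. This is a contradiction.
\end{proof}

\section{$\cX_\ell$ is not covered by $\cH_{\ell^3}$, for any $\ell>3$}

In this section $\ell>3$ is a power of $p$, $q=\ell^3$, and $m=\ell^2-\ell+1$, so that $m(\ell+1)=q+1$. On the curve $\cX_\ell:y^m=x^{\ell^2}-x$, the functions $x$ and $y$ have pole divisors $mP$ and $\ell^2P$ for a rational point $P$, and the genus is $g=(m-1)(\ell^2-1)/2$; see \cite[Prop. 6.4.1]{Sti}.

\begin{proposition}\label{polynomials}
If $\cH_q$ covers $\cX_\ell$, then there are polynomials $U,V\in K[X,Y]$ with $\deg U=\ell$ and $\deg V=\ell+1$, and a constant $c\neq0$, such that
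\begin{equation}\label{identity}
V^m-U^{\ell^2}+U=c\,(Y^{q+1}-X^q-X).
\end{equation}
\end{proposition}

\begin{proof}
We have $2g-2=(\ell-1)(q+1)-(\ell^2+1)>(\ell-2)(q+1)$. Hence Lemma \ref{bounds} gives a covering $f$ of degree $d<q/(\ell-2)$. Since $\ell\geq4$, this implies both $d<q/2$ and $d<2\ell^2$.

Apply Lemma \ref{key} to $x$ with $r=\ell+1$, and to $y$ with $r=\ell$. Every ramification index over $P$ is then a multiple of $\ell(\ell+1)$. As $d<2\ell^2$, we get $d=\ell(\ell+1)$ and $f^*P=dR$ for a single point $R$, which must be rational. After composing $f$ with an element of $\PGU(3,q)$, we may assume $R=(1,0,0)$, so that $L_R=T$.

Now set $T=1$. By the second assertion of Lemma \ref{key}, $f^*x$ and $f^*y$ are given by polynomials $U$ and $V$ in $X,Y$. Their degrees are exactly $\ell$ and $\ell+1$, because the numerators in the lemma are coprime to $T$. The polynomial $V^m-U^{\ell^2}+U$ thus has degree exactly $q+1$. It vanishes on $\cH_q$, which gives \eqref{identity}.
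\end{proof}

\begin{proof}[Proof of Theorem \ref{result2}]
We show that \eqref{identity} is impossible. Since $m\equiv1\pmod p$, differentiating with respect to $Y$ gives
$$ V^{m-1}\,\frac{\partial V}{\partial Y}=cY^q-\frac{\partial U}{\partial Y}. $$
The right-hand side is non-zero, and its degree in $X$ is less than $\ell$, hence less than $m-1$. It is divisible by $V^{m-1}$, so $V$ does not involve $X$.

Setting $Y=0$ in \eqref{identity}, we find that $h(X)=U(X,0)$ satisfies
$$ h^{\ell^2}-h=c\,(X^{\ell^3}+X)+c' $$
for a constant $c'$. This forces $\deg h=\ell$. As $h^{\ell^2}$ is a polynomial in $X^{\ell^2}$, the monomial $X^\ell$ occurs on the left-hand side. It does not occur on the right-hand side, a contradiction.
\end{proof}

\begin{remark}
A small addition, not needed for the two theorems, shows that $\cX_3$ is not covered by $\cH_{27}$ either. This removes the Galois hypothesis from the result of \cite{GS}.

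For $\ell=3$, Lemma \ref{bounds} gives $d\leq15<2\ell^2$. The argument of this section therefore applies once Lemma \ref{key} is extended to $q=27$, $s\in\{7,9\}$, and $d\in\{14,15\}$. The proof of that lemma needs only $b+d\leq q$, so it is enough to show that $F_0$ and $F_1$ have a common factor of degree $3$.

A form of degree at most $15$ not divisible by $L_R$ vanishes at $R$ to order at most $15$ on the tangent line. The same then holds on $\cH_{27}$, where $L_R$ vanishes at $R$ to order $27$ or $28$. Now $F_1$ vanishes at each point $R$ over $P$ to order $(28-s)e_R\geq19e_R$. Hence $L_R$ divides $F_1$, and $L_R^3$ divides $F_1$ if $e_R\geq7$. Since $d\geq14$, either there are at least three points over $P$, or some $e_R$ is at least $7$. In both cases we obtain the required factor.
\end{remark}

\begin{thebibliography}{99}
\bibitem{MW} Ma, L., Wang, Y.: A new family of maximal curves not covered by the Hermitian curve. Preprint, arXiv:2609.19546 (2026); references are to the version with this title
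\end{thebibliography}

\end{document}
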